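# A short proof of the mediation trilemma in bilateral trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Shen, Tang and Wang proved that a mediator of bilateral trade with interdependent values cannot combine incentive compatibility, obedience and informativeness. We prove this with two chains of inequalities. The proof needs no envelope theorem, no characterization of prices, no double deviations and no truth-telling constraint for the buyer. We also give a short proof of their optimal mechanism for constant cost, under a weaker distributional assumption.

## 1. Known results and what is new

The main theorem of Fan, Shen, Tang and Wang [1] is their Impossibility Trilemma (Theorem 1 there). It says that an incentive compatible and obedient mechanism recommends trade with probability 0 or with probability 1. Theirs is the only proof I know. It has five stages:

1. Reduce both players' double-deviation constraints by case analysis (Section 3).
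2. Determine the structure of the seller's price, and deduce a quality cutoff (Lemmas 1 and 2, Corollary 1).
3. Characterize the buyer's truth-telling constraints by an envelope formula (Lemma 3).
4. Deduce that all buyer types pay the same price (Lemma 4).
5. Show that the highest and lowest buyer types put incompatible bounds on that price (Lemma 5).

**The new proof** (Theorem A) removes stages 1, 3 and 4. It obtains the cutoff from one comparison between two sellers, without finding the seller's price. It then reaches the contradiction at a single buyer type, so the prices of different types never need to be related. As in [1], the contradiction is Akerlof's adverse selection [2]: a recommendation to trade is bad news about quality.

The resulting theorem is stronger. It holds even if the mediator observes the buyer's type, and it allows arbitrary costs and valuations that increase strictly with quality. Section 4 shows that none of the five constraints it uses can be dropped.

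**A second simplification** (Theorem B) concerns the optimal mechanism for constant cost [1, Theorems 2 and 3]. This is a menu of prices and threshold signals in which higher types pay less, of the kind found by Wei and Green [3]. The proof in [1] excludes double deviations by a long computation with derivatives of the price formula (Lemma 8), assuming a monotone hazard rate.

We instead write the price as an average of posted prices, and one inequality then excludes all deviations. This needs only an increasing generalized failure rate, a weaker condition studied by Lariviere [4]. The revenue bound is Myerson's [5], and we reprove it. The idea of comparing with a benchmark in which the disclosed information is public appears in Eső and Szentes [6].

The veto-power model of [1, Theorems 4 and 5] is a separate problem and is not treated here. No result of [1] is used below.

## 2. Model and statement

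The seller privately knows the quality $q\in Q=[\underline q,\bar q]$. The buyer privately knows his type $t\in T=[\underline t,\bar t]$. These are independent, have densities, and have supports $Q$ and $T$. The buyer's value is $v(q,t)$ and the seller's cost is $c(q)$. In [1],
$$v(q,t)=\alpha(q)t,\qquad c(q)=kq,\qquad \alpha>0,\quad \alpha'>0,\quad k>0,$$
and $\underline t\ge0$ because $v$ is assumed to increase in $q$.

A mechanism (a *joint menu-selection mechanism* in [1]) is a measurable triple $(\pi,P_b,P_s)$. Given reports $(q,t)$, it recommends trade with probability $\pi(q,t)$. It quotes the price $P_b(t)$ to the buyer and $P_s(q)$ to the seller. Accepting is worth $v-P_b$ to the buyer and $P_s-c$ to the seller, and rejecting is worth $0$.

The mechanism is *incentive compatible and obedient* if no type of either player gains by misreporting, by disobeying, or by doing both. As in [1, Section 3], each player evaluates acceptance as though the other also accepts. The mechanism is *informative* if $0<\mathbb E\pi<1$.

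Write $\mathbb E_q$ and $\mathbb E_t$ for expectation over one variable, and put $x(q)=\mathbb E_t\,\pi(q,t)$. Obedience means that, for all $q$ and $t$,
$$x(q)\,\bigl(P_s(q)-c(q)\bigr)\ge0, \tag{S1}$$
$$\bigl(1-x(q)\bigr)\bigl(P_s(q)-c(q)\bigr)\le0, \tag{S0}$$
$$\mathbb E_q\bigl[\pi(q,t)\,(v(q,t)-P_b(t))\bigr]\ge0, \tag{B1}$$
$$\mathbb E_q\bigl[(1-\pi(q,t))\,(v(q,t)-P_b(t))\bigr]\le0. \tag{B0}$$
From incentive compatibility we need only that a seller of quality $a$ does not gain by reporting $b$ and then obeying:
$$x(a)\bigl(P_s(a)-c(a)\bigr)\ \ge\ x(b)\bigl(P_s(b)-c(a)\bigr)\qquad(a,b\in Q). \tag{T}$$
The reduced constraints in [1] also imply (T), since they bound its left side below by $\max\{0,P_s(b)-c(a)\}$.

**Theorem A.**

(i) *Let $c$ be strictly increasing, and let $v(\cdot,t)$ be strictly increasing for almost every $t$. Then no informative mechanism satisfies* (S1), (S0), (B1), (B0) *and* (T).

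(ii) *In the model of [1], the following mechanisms with constant prices are incentive compatible and obedient:*

- *always trade: $\pi\equiv1$, with $P_s\ge c(\bar q)$ and $P_b\le\mathbb E_q v(q,\underline t)$;*
- *never trade: $\pi\equiv0$, with $P_s\le c(\underline q)$ and $P_b\ge\mathbb E_q v(q,\bar t)$.*

The model of [1] satisfies the hypotheses of (i), because $t>0$ almost surely. So Theorem A contains all of [1, Theorem 1].

## 3. Proof of Theorem A

(i) Suppose that the five constraints hold and $0<\mathbb E\pi<1$.

*The seller forces a cutoff.* Take any qualities $a,b$ with $x(a)<1$ and $x(b)>0$. Then $P_s(a)\le c(a)$ by (S0), and $P_s(b)\ge c(b)$ by (S1). With (T), this gives
$$0\ \ge\ x(a)\bigl(P_s(a)-c(a)\bigr)\ \ge\ x(b)\bigl(P_s(b)-c(a)\bigr)\ \ge\ x(b)\bigl(c(b)-c(a)\bigr).$$
Hence $b\le a$. So $x=1$ below $z=\sup\{b:x(b)>0\}$, and $x=0$ above $z$. Since $0\le\pi\le1$ and $q$ has no atoms, $\pi(q,t)=\mathbf 1\{q<z\}$ almost surely. In particular, $0<\Pr(q<z)<1$.

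*The buyer will not obey a cutoff.* By Fubini's theorem, we can fix one type $t$ such that $\pi(q,t)=\mathbf 1\{q<z\}$ for almost every $q$ and $v(\cdot,t)$ is strictly increasing. Then (B1) and (B0) give
$$P_b(t)\ \le\ \mathbb E_q[v(q,t)\mid q<z]\ <\ \mathbb E_q[v(q,t)\mid q\ge z]\ \le\ P_b(t),$$
a contradiction.

(ii) Reports affect neither the prices nor the recommendation. Accepting is therefore worth $P_s-c(q)$ to the seller and $\mathbb E_qv(q,t)-P_b$ to the buyer, whatever they report. Both amounts are nonnegative for all types in the first mechanism, and nonpositive in the second. So truth-telling and obedience are optimal. ∎

## 4. Each of the five constraints is needed

Let $q$ and $t$ be uniform on $[1,2]$, with $v=qt$ and $c=q$. Each mechanism below has $\mathbb E\pi=1/2$. Direct substitution shows that it satisfies the four constraints other than the one named.

| Constraint dropped | Trade is recommended when | $P_s$ | $P_b$ |
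|---|---|---|---|
| (T) | $q>3/2$ | $q$ | $3t/2$ |
| (B1) | $q<3/2$ | $3/2$ | $4$ |
| (B0) | $q<3/2$ | $3/2$ | $1$ |
| (S1) | $t>3/2$ | $1$ | $9/4$ |
| (S0) | $t>3/2$ | $2$ | $9/4$ |

## 5. The optimal mechanism for constant cost

This section is independent of Theorem A. Let $v(q,t)=\alpha(q)t$ as in [1], and let the cost be a constant $c\ge0$. The mediator maximizes the revenue $\mathbb E[\pi(P_b-P_s)]$.

Let $t$ have distribution function $F$ and density $f>0$. Put
$$h(t)=\frac{1-F(t)}{f(t)},\qquad \psi(t)=t-h(t).$$
We assume an increasing generalized failure rate, which is equivalent to
$$m(t):=\psi(t)/t\ \text{ is nondecreasing on }T\cap(0,\infty). \tag{H}$$
The monotone hazard rate assumption of [1] says that $h$ is nonincreasing, and this implies (H). The converse fails: the density $1/(3t)$ on $[1,e^3]$ has $m(t)=\ln t-2$, while $h(t)=t(3-\ln t)$ increases near $t=1$.

Define
$$A_t=\{q\in Q:\alpha(q)\psi(t)\ge c\},\qquad r(q)=\inf\{t\in T:q\in A_t\},\qquad p(q)=\alpha(q)r(q),$$
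with $\inf\emptyset=\bar t$. One can think of $p(q)$ as the price a monopolist would post if the quality were public.

**Theorem B.** *Assume* (H), *and set*
$$\pi^*(q,t)=\mathbf 1\{q\in A_t\},\qquad P_b^*(t)=\mathbb E_q[p(q)\mid q\in A_t],\qquad P_s^*\equiv c,$$
*with $P_b^*(t)=p(\bar q)$ when $A_t$ has probability zero. This mechanism is incentive compatible and obedient. It maximizes revenue, even among mechanisms required only to satisfy* (S1), (B1) *and truth-telling for a buyer who obeys.*

**Proof.**

*Step 1: the posted price increases with quality.* If $0\in T$, then $\psi(0)<0$ and $A_0$ is empty. For $t>0$, the condition $q\in A_t$ reads $v(q,t)\,m(t)\ge c$. It forces $m(t)\ge0$, so by (H) it persists when $q$ or $t$ increases. Thus $A_t$ is an upper interval of $Q$, and
$$v(q,t)>p(q)\ \Rightarrow\ q\in A_t,\qquad v(q,t)<p(q)\ \Rightarrow\ q\notin A_t. \tag{1}$$

Suppose that $a<b$ and $p(b)<y<p(a)$ for some $y$, which is necessarily positive. The numbers $s=y/\alpha(b)$ and $u=y/\alpha(a)$ satisfy $r(b)<s<u<r(a)$, so they lie in $T$. By (1), $b\in A_s$ and $a\notin A_u$. This says $y\,m(s)\ge c>y\,m(u)$, contrary to (H). Hence $p$ is nondecreasing.

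*Step 2: no deviation is profitable.* The seller gets zero whatever she does. A buyer who reports $s$ and responds deterministically to the recommendation buys on one of four sets of qualities:
$$D\in\{\emptyset,\ A_s,\ Q\setminus A_s,\ Q\}.$$
Randomized responses give averages of the resulting payoffs.

On $A_s$, the constant $P_b^*(s)$ and the function $p$ have the same integral against the law of $q$. Outside $A_s$ we have $P_b^*(s)\ge p(q)$, because $A_s$ is an upper interval and $p$ is nondecreasing. So the payoff of a buyer of type $t$ satisfies
$$\mathbb E_q\bigl[\mathbf 1_D\,(v(q,t)-P_b^*(s))\bigr]\ \le\ \mathbb E_q\bigl[\mathbf 1_D\,(v(q,t)-p(q))\bigr]\ \le\ \mathbb E_q\bigl[(v(q,t)-p(q))^+\bigr].$$
By (1), equality holds throughout when $s=t$ and $D=A_t$. Truth-telling followed by obedience is therefore optimal. The lowest type gets zero, since $p(q)\ge v(q,\underline t)$.

*Step 3: optimality.* Take any mechanism in the larger class named in the theorem. Let $U(t)$ be the buyer's payoff from truth-telling and obeying, and let $R(t)=\mathbb E_q[\alpha(q)\pi(q,t)]$. Truth-telling says
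$$U(t)=\max_{s\in T}\{U(s)+(t-s)R(s)\}.$$
Since $R$ is bounded, $U$ is convex and Lipschitz, with $U'=R$ almost everywhere. Fubini's theorem gives
$$\mathbb E\,U=U(\underline t)+\int_T(1-F(s))R(s)\,ds=U(\underline t)+\mathbb E[\pi\alpha h].$$
Hence $\mathbb E[\pi P_b]=\mathbb E[\pi v]-\mathbb E\,U=\mathbb E[\pi\alpha\psi]-U(\underline t)$. By (B1), $U(\underline t)\ge0$. By (S1), $\mathbb E[\pi P_s]\ge c\,\mathbb E\pi$. Therefore
$$\mathbb E[\pi(P_b-P_s)]\ \le\ \mathbb E[\pi(\alpha\psi-c)]\ \le\ \mathbb E[(\alpha\psi-c)^+].$$
Our mechanism has $U(\underline t)=0$, pays the seller $c$, and trades exactly when $\alpha\psi\ge c$. It attains this bound. ∎

**Agreement with [1].** The set $A_t$ is their threshold set $\{q\ge\lambda(t)\}$, up to a null set. When it has positive probability, the identity $U(t)=\int_{\underline t}^tR(s)\,ds$ gives their price formula,
$$P_b^*(t)=\mathbb E_q[v(q,t)\mid q\in A_t]-\frac{\int_{\underline t}^tR(s)\,ds}{\Pr(q\in A_t)}.$$
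Their lowest trading type $t_1$ is $r(\bar q)$, so their price $v(\bar q,t_1)$ for excluded types is $p(\bar q)$. Theorem B thus contains their Theorems 2 and 3.

The representation also explains why higher types pay weakly less. As $t$ rises, $A_t$ expands downward, and cheaper qualities enter the average.
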